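\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ke}{\mathrm{K}_e}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Orlicz--Minkowski flows without growth conditions]
{Orlicz--Minkowski flows without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular even Orlicz--Minkowski problem $f\varphi(h)\sigma_n=\gamma$ on $\Sp$ is known to be solvable under growth conditions on $\varphi$, and to be obstructed for $\varphi(s)=s^{n+2}$. Using the flow of Bryan, Ivaki and Scheuer, we prove that in $\R^2$ and $\R^3$ the multiples of $s^{n+2}$ are the only exceptions: for any other smooth positive $\varphi$, there is a solution for every smooth, positive, even $f$. In higher dimensions we prove solvability whenever $s^{-n-2}\varphi(s)$ does not stay between two positive constants, or is monotone and non-constant on some half-line. We also show that a single condition at $s=0$ makes the flow subconverge from every origin-symmetric initial hypersurface.
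\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq1$, and let $\Ke$ be the space of $o$-symmetric convex bodies in $\R^{n+1}$ with the Hausdorff metric. For $K\in\Ke$ we write $h_K(x)=\max_{y\in K}\langle x,y\rangle$ for the support function, $K^\circ=\{h_K\leq1\}$ for the polar body, $V(K)$ for the volume and $r(K)=\min_{\Sp}h_K$ for the inradius. The surface area measure $S_K$ is the image of the area measure of $\partial K$ under the Gauss map. If $\partial K$ is smooth with positive curvature, we call $K$ smooth and strictly convex. Then $dS_K=\sigma_nd\theta$, where $\sigma_n=\det(h_{ij}+h\delta_{ij})$ and $d\theta$ is the spherical Lebesgue measure. Our general reference is \cite{Sch}.

The classical Minkowski problem prescribes $S_K$, and Lutwak's $L_p$-Minkowski problem \cite{Lut} prescribes $h_K^{1-p}dS_K$. Haberl, Lutwak, Yang and Zhang \cite{HLYZ} replaced the power by a general positive function $\varphi$. Given smooth positive functions $\varphi$ on $(0,\infty)$ and $f$ on $\Sp$, with $f$ even, the \emph{regular even Orlicz--Minkowski problem} is to find a smooth, strictly convex $K\in\Ke$ such that
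\begin{equation}\label{eq}
f\varphi(h_K)\sigma_n=\gamma\quad\text{for some constant }\gamma>0.
\end{equation}
We call such a body an \emph{even solution}.

The existence theorems of \cite{HLYZ,JL,BBC,BIS,LL} for the Orlicz problem impose growth conditions on $\varphi$, modelled on $s^{1-p}$ with $p>-n-1$. The pure powers with $p<-n-1$ were treated by Guang, Li and Wang \cite{GLW}, without symmetry assumptions. Some condition is necessary: for the centro-affine function $\varphi(s)=s^{n+2}$, Chou and Wang \cite{CW} found an obstruction of Kazdan--Warner type. We ask whether this is the only exception. Our tool is the flow introduced by Bryan, Ivaki and Scheuer \cite{BIS}.

\section{Results}
\subsection{Curvature flows}
In terms of support functions, the flow of \cite{BIS} reads
\begin{equation}\label{flow}
\partial_th=fh\varphi(h)\sigma_n-\zeta h,\qquad
\zeta(t)=\frac{\int_{\Sp}h\sigma_nd\theta}{\int_{\Sp}\frac{h}{f\varphi(h)}d\theta}.
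\end{equation}
Initial bodies $K_0$ are always smooth, strictly convex and $o$-symmetric. We say that the flow \emph{subconverges} if it exists for all time and converges in $C^\infty$, along a sequence of times, to an even solution of \eqref{eq}. We compare $\varphi$ with the centro-affine function by setting
\[\psi(s)=\frac{s^{n+2}}{\varphi(s)}.\]

\begin{theorem}\label{main}
Suppose
\begin{enumerate}
\item $f$ is a smooth, positive, even function on $\Sp$,
\item $\varphi$ is a smooth, positive function on $(0,\infty)$ which is not a constant multiple of $s^{n+2}$,
\item one of the following holds:
\begin{description}
\item[a] $n\leq2$,
\item[b] $\sup\psi/\inf\psi=\infty$,
\item[c] $\psi$ is monotone and non-constant on some half-line $[a,\infty)$.
\end{description}
\end{enumerate}
Then the flow \eqref{flow} subconverges from a suitable $K_0$. Equivalently, \eqref{eq} has an even solution.
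\end{theorem}

Under a condition at $s=0$ alone, the initial body can be arbitrary.

\begin{theorem}\label{all}
Let $f$ and $\varphi$ be smooth and positive, with $f$ even, and suppose
\[\lim_{s\to0^+}s^{n+1}\int_s^1\frac{dt}{\varphi(t)}=0.\]
Then the flow \eqref{flow} subconverges from every $K_0$.
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item Theorem \ref{all} contains the main theorem of \cite{BIS} (Theorem 2.1 there). In three of its four cases, the primitives of $1/\varphi$ are integrable near $0$, hence $o(1/s)$. In the other case they are $O(s^q)$ with $q>-n-1$. The conditions at infinity in \cite{BIS}, and the restriction on the initial body in its case (3-d), are not needed.
\item In case (3-b) of Theorem \ref{main}, it suffices that $\sup\psi/\inf\psi$ exceeds a constant depending only on $n$ and $\max f/\min f$.
\item The cases (3-a) and (3-c) allow $\psi$ to be arbitrarily close to $1$, and to equal $1$ outside an arbitrarily short interval. Such a perturbation already removes the obstruction of \cite{CW} for all even $f$.
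\end{enumerate}
\end{remark}

\subsection{Solvability for all data}
\begin{corollary}\label{iff}
Let $\varphi$ be smooth and positive. If $n\geq3$, assume that $(0,\infty)$ is a union of finitely many intervals on each of which $\psi$ is monotone. Then \eqref{eq} has an even solution for every smooth, positive, even $f$ if and only if $\varphi$ is not a constant multiple of $s^{n+2}$.
\end{corollary}

This is a complete answer in $\R^2$ and $\R^3$. For $n\geq3$ we do not know whether the extra assumption can be dropped. By Theorem \ref{main}, any further exception would have $\psi$ between two positive constants, with infinitely many changes of monotonicity.

The topological choice of an initial ellipsoid in Lemma \ref{link} follows an idea of Guang, Li and Wang \cite{GLW}. Their functional tends to infinity on degenerating bodies, which fails for bounded $\psi$. We compare its values with those of a limit problem, a strategy familiar from the work of Brezis and Nirenberg \cite{BN}. The free constant $\gamma$ lets us work with bodies of fixed inradius and very large volume.

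\section{Flow hypersurfaces}
\subsection{Regularity estimates}
Put $N=n+1$. Let $B$ be the unit ball and $\kappa=V(B)$. We extend $g=1/f$ to a $0$-homogeneous function, and write $g_-$ and $g_+$ for its minimum and maximum. The positive constants $c,C$ may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$. Define
\[\phi(s)=\int_1^s\frac{dt}{\varphi(t)},\qquad\mathcal E(K)=\int_{\Sp}\phi(h_K)g\,d\theta.\]
The following is proved in \cite[Lemmas 3.2, 3.4--3.6 and Section 3.2]{BIS}. The growth conditions enter there only through the $C^0$-estimate.

\begin{proposition}\label{bis}
Let $K_t\in\Ke$, $0\leq t<t_*$, be a maximal solution of \eqref{flow}. Then $\mathcal E(K_t)$ is constant and
\begin{equation}\label{mono}
\frac{d}{dt}V(K_t)=\int_{\Sp}\frac{(\partial_th)^2}{fh\varphi(h)}d\theta\geq0.
\end{equation}
If $h$ stays between two positive constants, then the flow subconverges.
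\end{proposition}

We also use the standard continuous dependence of the solution on $K_0$, on compact subintervals of $[0,t_*)$.

\begin{lemma}\label{inradius}
If $\inf_tr(K_t)>0$, then the flow subconverges.
\end{lemma}
\begin{proof}
If $R=\max h_K$, then $h_K(x)\geq R|\langle x,e\rangle|$ for some $e\in\Sp$. For fixed $a>0$ we have, uniformly in $e$,
\begin{equation}\label{large}
\lim_{R\to\infty}\int_{\Sp}\phi(\max\{a,R|\langle x,e\rangle|\})g\,d\theta
=\phi(\infty)\int_{\Sp}g\,d\theta>\mathcal E(K_0),
\end{equation}
where $\phi(\infty)$ may be infinite. So a lower bound on $h$ gives an upper bound.
\end{proof}

\begin{lemma}\label{sublevel}
For $K\in\Ke$ and $s>0$, the set $\{x\in\Sp:h_K(x)<s\}$ has measure at most $C_nr(K)s^n/V(K)$.
\end{lemma}
\begin{proof}
Let $a_1\leq\dots\leq a_N$ be the semi-axes of the John ellipsoid of $K$. Then $a_1\leq r(K)$ and $V(K)\leq C_na_1\cdots a_N$. In the corresponding coordinates, the cone in $B$ over the set lies in the box given by $|x_1|\leq1$ and $|x_i|\leq s/a_i$ for $i\geq2$.
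\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{all}]
Suppose $r=r(K_t)\to0$ along a sequence of times. Then $R=\max h\to\infty$, since $V(K_0)\leq V(K_t)\leq2^NrR^n$. By Lemma \ref{sublevel},
\[\mathcal E(K_0)\geq\int_{\Sp}\phi(\max\{1,h\})g\,d\theta-Cr\int_r^1\frac{s^n}{\varphi(s)}ds.\]
The assumption $\phi(s)=o(s^{-N})$ gives
\[r\int_r^1\frac{s^n}{\varphi(s)}ds=r^N|\phi(r)|+nr\int_r^1s^{n-1}|\phi(s)|ds\to0.\]
This contradicts \eqref{large}. Hence Lemma \ref{inradius} applies.
\end{proof}

Define
\[\Phi(s)=\int_s^\infty\frac{dt}{\varphi(t)},\qquad
\Psi(s)=Ns^N\Phi(s)=N\int_1^\infty\psi(st)t^{-N-1}dt.\]

\begin{lemma}\label{almost}
Suppose \eqref{eq} has no even solution. Then $\Psi$ is finite, and for $0<a<b$,
\[\psi(b)\leq C(b/a)^{2N}\psi(a),\qquad\Psi(b)\leq C\Psi(a),\]
where $C$ depends only on $n$ and $g_+/g_-$.
\end{lemma}
\begin{proof}
If the first inequality fails with $C=g_+/g_-$, there is $\gamma$ such that $fa^n\varphi(a)>\gamma>fb^n\varphi(b)$ on $\Sp$. Extend $\varphi/\gamma$ from $[a,b]$ to a smooth positive $\tilde\varphi$ with $fs^n\tilde\varphi\geq1+c$ for $s\leq a$ and $fs^n\tilde\varphi\leq1-c$ for $s\geq b$. Under these conditions, \cite[Theorem 2.3]{BIS} gives a solution of $f\tilde\varphi(h)\sigma_n=1$, as a limit of the flow \eqref{flow} with $\tilde\varphi$ in place of $\varphi$ and $1$ in place of $\zeta$. Starting from a ball, we get an even one. At a maximum of $h$ we have $\sigma_n\leq h^n$, so $\max h<b$. Likewise $\min h>a$. Thus $h$ solves \eqref{eq}, a contradiction.

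For the second inequality, start the flow from $bB$. By Lemma \ref{inradius} it reaches a body $K$ with
\[r(K)=a,\qquad V(K)\geq\kappa b^N,\qquad\int_{\Sp}(\phi(h_K)-\phi(b))g\,d\theta=0.\]
If $b\geq\Lambda a$ with $\Lambda=\Lambda(n)$ large, then $\max h_K\geq4b$, so $h_K\geq2b$ on a cap of radius $\pi/3$. Estimating the negative part of the integrand by Lemma \ref{sublevel}, we get
\begin{equation}\label{dyadic}
\phi(2b)-\phi(b)\leq Cab^{-N}\Theta(b),\qquad\Theta(b):=\int_a^b\frac{s^n}{\varphi(s)}ds.
\end{equation}
Hence $\Theta(2b)\leq(1+Ca/b)\Theta(b)$ for all $b\geq\Lambda a$, and iteration gives $\Theta(\infty)\leq C\Theta(\Lambda a)$. Summing \eqref{dyadic} over $b,2b,4b,\dots$ yields $\Psi(b)\leq Ca\Theta(\Lambda a)$. So $\Psi$ is finite, and $a\Theta(\Lambda a)\leq C\Psi(a)$ gives the claim. For $b\leq\Lambda a$ it follows from the monotonicity of $\Phi$.
\end{proof}

\section{Degenerating bodies}
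\subsection{Notions and notation}
In view of Lemma \ref{almost}, we assume from now on that $\Psi$ is bounded on every half-line $[a,\infty)$, $a>0$. Put
\[F(K)=\int_{\Sp}\Phi(h_K)g\,d\theta=\int_{K^\circ}g(x)\psi(1/|x|)dx,\qquad J(K)=\frac{V(K)F(K)}{\kappa^2}.\]
Along the flow, $F$ is constant and $J$ is non-decreasing.

We extend $J$ and $r$ to pairs $(T,L)$, where $T\neq0$ is an $N\times N$ matrix and $L\in\Ke$:
\begin{align*}
J(T,L)&=\frac{V(L)}{\kappa^2}\int_{L^\circ}g(Tx)\psi\Big(\frac1{|Tx|}\Big)dx\\
&=\frac{V(L)}{N\kappa^2}\int_{\Sp}g(Tx)\Psi\Big(\frac{h_L(x)}{|Tx|}\Big)h_L^{-N}d\theta,\\
r(T,L)&=\min_{\Sp}\frac{h_L(x)}{|Tx|}=\Big(\max_{L^\circ}|Tx|\Big)^{-1}.
\end{align*}
Both functions are continuous, also at singular $T$; for $J$ use dominated convergence. They are invariant under $(T,L)\mapsto(TA^t,AL)$ for $A\in GL(N)$. For invertible $T$ they are the values of $J$ and $r$ at the body $T^{-t}L$.

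For $K\in\Ke$, let $T_K$ be the positive multiple of $(\int_{K^\circ}x\otimes x\,dx)^{1/2}$ with operator norm $1/r(K)$, and let $L_K=T_KK$. Then $T_K$ is continuous in $K$, and $T_K=T$ if $K=T^{-1}B$ with $T$ positive definite. The inertia matrix of $L_K^\circ$ is scalar, and $\max_{L_K^\circ}|T_Kx|=\|T_K\|$. So, by John's theorem, $L_K$ lies in the compact set
\[\cN=\{L\in\Ke:C_n^{-1}B\subset L\subset C_nB\}.\]

Write $I_\psi(T,L)$ for $J(T,L)$ with $g$ replaced by $1$, so that $g_-I_\psi\leq J\leq g_+I_\psi$. For $L\in\cN$ and $r=r(T,L)$,
\begin{equation}\label{bounds}
c_n\min_{[r,C_nr]}\Psi\leq I_\psi(T,L)\leq\sup_{[r,\infty)}\Psi.
\end{equation}
For the lower bound, integrate over $\{|Tx|\geq\|T\|/2\}$. The upper bound follows from the Blaschke--Santal\'o inequality $V(L)V(L^\circ)\leq\kappa^2$.

Pairs with $T$ of rank one describe bodies with one short axis and $n$ infinitely long ones. Define
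\[\cM_\psi(b)=\max\{I_\psi(T,L):\operatorname{rank}T=1,\ r(T,L)=b\}.\]
The maximum exists, since we may take $L\in\cN$. If the image of $T$ is $\R e$, then $J(T,L)=g(e)I_\psi(T,L)$, and $I_\psi$ depends on $T$ only through $|Tx|$. Take a maximizing pair with $g(e)=g_+$, and approximate $T$ by invertible matrices and $L$ by smooth, strictly convex bodies. This gives admissible initial bodies $K_j$ with
\begin{equation}\label{flat}
r(K_j)\to b,\qquad V(K_j)\to\infty,\qquad J(K_j)\to g_+\cM_\psi(b).
\end{equation}

\subsection{Choice of the initial body}
\begin{lemma}\label{link}
Let $0<a<b$, and suppose
\[g_-\cM_\psi(b)<\ell<\min_{\|T\|=1/a}J(T,B).\]
Then for every small $\ep>0$ there is an ellipsoid $K_0$ with $F(K_0)=\ep$ such that $J(K_t)\leq\ell$ for all $t\in[0,t_*)$.
\end{lemma}
\begin{proof}
Let $D$ be the set of traceless symmetric matrices $Y$ with $\lambda_{\max}(Y)-\lambda_{\min}(Y)\leq1/a$; it is a closed ball of a norm. Put $T^Y=Y-\lambda_{\min}(Y)\Id$. The function $\tau\mapsto F((T^Y+\tau\Id)^{-1}B)$ is strictly increasing, tends to $0$ as $\tau\to0^+$, and is at least $F(\tau^{-1}B)$. So for small $\ep$ it takes the value $\ep$ at a unique $\tau$, which is continuous in $Y$ and tends to $0$ uniformly as $\ep\to0$. Call the resulting ellipsoid $E^Y$. For small $\ep$ we have $J(E^Y)>\ell$ on $\partial D$.

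Let $P(K)$ be the traceless part of $T_K$, so that $P(E^Y)=Y$. Choose $e\in\Sp$ with $g(e)=g_-$, and let $Y_0\in\operatorname{int}D$ be the traceless part of $e\otimes e/b$. We claim that for small $\ep$,
\begin{equation}\label{fibre}
F(K)=\ep,\quad P(K)=Y_0\quad\Longrightarrow\quad J(K)<\ell.
\end{equation}
Indeed, such a body has $T_K=e\otimes e/b+\tau\Id$ with $\tau>0$, and $K\subset C_n\tau^{-1}B$. Hence $\tau\to0$ as $\ep\to0$. Every limit of the pairs $(T_K,L_K)$ then has $T=e\otimes e/b$ and $r=b$, and therefore $J\leq g_-\cM_\psi(b)$.

Let $K^Y_t$ be the flow from $E^Y$, and suppose the lemma fails. The set of $(Y,t)$ for which $K_t^Y$ exists and $J(K_t^Y)>\ell$ is open in $D\times[0,\infty)$, and its fibre over each $Y$ is a non-empty interval. A partition of unity gives a continuous function $t(Y)$ with graph in this set. Consider the homotopy $Y\mapsto P(K^Y_{st(Y)})$, $0\leq s\leq1$. It starts at the identity. By \eqref{fibre}, it omits $Y_0$ on $\partial D$ for all $s$, and on all of $D$ for $s=1$. This contradicts the homotopy invariance of the degree.
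\end{proof}

\begin{corollary}\label{super}
If $c_n\liminf_{s\to0}\Psi>\limsup_{s\to\infty}\Psi$, with $c_n$ from \eqref{bounds}, then for every small $\ep>0$ there is an even solution with $F=\ep$.
\end{corollary}
\begin{proof}
Choose $\ell/g_-$ strictly between these two numbers. By \eqref{bounds}, $J>\ell$ whenever $r$ is small, and $g_-\cM_\psi(b)<\ell$ for large $b$. So the inradius is bounded below along the flow given by Lemma \ref{link}.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{main}, case (3-b)]
Suppose there is no even solution. Lemma \ref{almost} and Corollary \ref{super} give, for all $a,b>0$,
\[\Psi(a)\leq C\liminf_{s\to0}\Psi\leq C\limsup_{s\to\infty}\Psi\leq C\Psi(b).\]
By the first inequality of Lemma \ref{almost},
\[\psi(s)\leq C\min_{[s/2,s]}\psi\leq C\Psi(s/2),\qquad
\Psi(s)\leq C\Lambda^{2N}\psi(s)+\Lambda^{-N}\Psi(\Lambda s)\]
for every $\Lambda>1$. For large $\Lambda$ the last term can be absorbed. Hence $\sup\psi/\inf\psi\leq C(n,g_+/g_-)$.
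\end{proof}

Next we need a form of the identity of Chou and Wang \cite{CW}. Let $K$ be an even solution, $T=T_K$ and $L=L_K$. By \eqref{eq}, the first variations of $F$ and $V$ at $K$ are proportional. So $\tau\mapsto J(e^{\tau A}T,L)$ is stationary at $0$ for every traceless $A$. With $G(y)=g(y)\Psi(1/|y|)$, this says
\begin{equation}\label{kw}
\int_{\Sp}\langle DG(y),Ay\rangle h_L^{-N}d\theta=0,\qquad y=\frac{Tx}{h_L(x)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, case (3-c)]
By case (3-b) we may assume $\psi\asymp1$. Increase $a$ so that $\psi'(a)\neq0$. Redefine $\psi$ on $(0,a)$, keeping it smooth, so that $\psi'\neq0$ on $(0,a]$ and $\psi$ is a multiple of $s^{\pm1/2}$ near $0$, where $\pm$ is the sign of $\psi'(a)$. It suffices to find an even solution of the new problem with $r>a$.

Now $\Psi$ is monotone, $\Psi\asymp\psi\asymp\min\{1,s\}^{\pm1/2}$, and $s\Psi'=N(\Psi-\psi)$. We have $\Psi\neq\psi$ on $(0,a']$ for some $a'>a$, and $\Psi/\psi\to N/(N\mp\frac12)$ as $s\to0$. Hence $|s\Psi'|\geq c\Psi$ on $(0,a']$.

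By Theorem \ref{all} applied to large balls, or by Corollary \ref{super}, there are even solutions $K_j$ with $F(K_j)\to0$. Suppose all of them have $r=r(K_j)\leq a$. Choose orthonormal coordinates in which $T_{K_j}=\operatorname{diag}(t_1,\dots,t_N)$, with $1/r=t_1\geq\dots\geq t_N$. Since $F(K_j)\to0$, we have $t_N/t_1\to0$. With $s=1/|y|$,
\[r\leq s\leq\frac{Cr}{|x_1|},\qquad
\langle DG(y),y\rangle=-g(y)s\Psi'(s),\qquad
|y||DG(y)|\leq C\Psi(s)\leq\frac{C\Psi(r)}{|x_1|^{1/2}}.\]
Thus \eqref{kw} with $A=\Id-Ne_N\otimes e_N$ gives
\[\int_{\Sp}|s\Psi'(s)|d\theta\leq C\Psi(r)\int_{\Sp}|x_1|^{-1/2}\min\Big\{1,\frac{t_N}{t_1|x_1|}\Big\}d\theta=o(\Psi(r)).\]
On the other hand, the functions $x\mapsto r/s$ are uniformly Lipschitz and have maximum $1$. So the measure of $\{s\leq ra'/a\}$ is bounded below, and the left-hand side is at least $c\Psi(r)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
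Sufficiency follows from Theorem \ref{main}, whose case (3-a) is proved in the next section. For $n\geq3$, apply (3-c) with $a$ in the last interval on which $\psi$ is non-constant. If $\psi$ is constant, take $g(y)=1+y_1^2/|y|^2$ and $A=Ne_1\otimes e_1-\Id$. The integrand of \eqref{kw} is then positive almost everywhere, so there is no even solution.
\end{proof}

\section{Curves and surfaces}
It remains to prove case (3-a). Let $n\leq2$. By case (3-b) we may assume $\Lambda^{-1}\leq\psi\leq\Lambda$ for some $\Lambda$.

Let $\mathcal A$ be the set of measurable functions $\chi:(0,\infty)\to[\Lambda^{-1},\Lambda]$ with the weak-$*$ topology of $L^\infty$. It is compact and metrizable, and the dilations $\chi\mapsto\chi(\lambda\,\cdot)$ act continuously on it. We define $\Phi,\Psi,I_\chi,\cM_\chi$ as before, with $\chi$ in place of $\psi$. Convergence in $\mathcal A$ implies locally uniform convergence of the functions $\Psi$. Hence $I_\chi(T,L)$, the corresponding $J(T,L)$, and $\cM_\chi(b)$ are jointly continuous in all their arguments. Note that
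\[I_{\chi(\lambda\,\cdot)}(T,L)=I_\chi(T/\lambda,L),\qquad\cM_{\chi(\lambda\,\cdot)}(b)=\cM_\chi(\lambda b),\]
and that a dilation of $\psi$ does not affect the solvability of \eqref{eq}.

The proof has four steps.

Step 1: If $\cM_\chi$ is constant, then so is $\chi$.

Step 2: If there is no even solution, then $\psi(\lambda_j\,\cdot)$ converges to a constant $m$ for some $\lambda_j\to0$.

Step 3: Solutions of the limit problem on these scales have $J\geq g_-m$.

Step 4: If $\cM_\psi$ takes a value other than $m$, then the flow finds a solution.

\subsection{Bodies with one short axis}
Let $Q\in\Ke$ and $v\in\Sp$. For $|t|\leq1$, define $Q_t\in\Ke$ by sliding each chord of $Q$ parallel to $v$ so that the height of its midpoint over $v^\perp$ is multiplied by $t$. Thus $Q_1=Q$, and $Q_0$ is the Steiner symmetral. The even function $t\mapsto1/V(Q_t^\circ)$ is convex, by Campi and Gronchi \cite{CG}. If it is constant, then the midpoints of these chords of $Q$ lie in a hyperplane, by Meyer and Reisner \cite[Proposition 7]{MR}.

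In the definition of $\cM_\chi$ we may fix $|Tx|=|x_1|$ and let $L\in\Ke$ vary. Then $\kappa^2I_\chi(T,L)=V(L)F_1(h_L)$, where
\[F_1(h_L)=\int_{\Sp}|x_1|^{-N}\Phi\Big(\frac{h_L}{|x_1|}\Big)d\theta=\int_{L^\circ}\chi\Big(\frac1{|x_1|}\Big)dx.\]
Sliding the chords of $L^\circ$ in a direction $v\perp e_1$ preserves $F_1$ and $r(T,L)$.

\begin{lemma}\label{rigid}
If $\chi\in\mathcal A$ and $\cM_\chi$ is constant, then $\chi$ is constant.
\end{lemma}
\begin{proof}
Let $\cM_\chi\equiv m$ and fix $a>0$. Take a maximizer $L$ for $\cM_\chi(a)$. Steiner symmetrizations of $L^\circ$ in directions orthogonal to $e_1$ do not decrease $V(L)$. Passing to the limit along a suitable sequence of them, we may assume that $L$ is a body of revolution about $\R e_1$. As $\cM_\chi$ is constant, $L$ maximizes $VF_1$ over all of $\Ke$.

Let $z$ be even and continuous on $\Sp$, and let $L_\tau$ be the Wulff shape of $h_L+\tau z$. Since $h_{L_\tau}\leq h_L+\tau z$, the function $V(L_\tau)F_1(h_L+\tau z)$ is maximal at $\tau=0$. By Aleksandrov's lemma \cite[Section 7.5]{Sch}, the first factor has derivative $\int z\,dS_L$ there. For $z\geq0$, the difference quotients of the second factor lie between $-C\int z\,d\theta$ and $-c\int z\,d\theta$. Hence $c\,d\theta\leq dS_L\leq C\,d\theta$.

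Put $u(y)=h_L(e_1+ye_2)$ for $y\geq0$, so that $u(0)=a$. The bounds on $S_L$ say that $u'(0)=0$ and $d(u')^n\asymp y^{n-1}dy$ on bounded intervals. So $u$ is locally bi-Lipschitz on $(0,\infty)$, and $\Phi$ is differentiable at $u(y)$ for almost every $y$. We may therefore differentiate $F_1(h_L+\tau z)$ under the integral sign. This gives
\[u''\Big(\frac{u'}{y}\Big)^{n-1}=-\gamma\Phi'(u),\qquad
\gamma=\frac{V(L)}{F_1(h_L)},\qquad\kappa^2m=\frac{V(L)^2}{\gamma}.\]

Let $n=1$. Then $(u')^2=2\gamma(\Phi(a)-\Phi(u))$, and
\[V(L)=\frac12\int h_L\,dS_L=2\int_0^\infty uu''dy=\sqrt{2\gamma}\int_0^{\Phi(a)}\frac{\Phi^{-1}(q)}{\sqrt{\Phi(a)-q}}dq.\]
As $a$ is arbitrary, the Abel transform of the inverse function $\Phi^{-1}$ is constant on $(0,\infty)$. This transform is injective, so $\Phi^{-1}(q)=cq^{-1/2}$ and $\chi$ is constant.

Let $n=2$. The section of $L$ at height $x_1=t=u-yu'$ is a disc of radius $u'$. Here $t$ decreases from $a$ to $0$, since $S_L$ does not charge $e_1^\perp$. Put $w(t)=(u')^2$. Then $w(a)=0$ and $\dot w=-2u'/y$, so
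\[\int_0^a\dot w^2dt=4\int_0^\infty\frac{(u')^2u''}{y}dy=4\gamma\Phi(a).\]
By the Cauchy--Schwarz inequality,
\[V(L)^2=\Big(2\pi\int_0^at\dot w\,dt\Big)^2\leq\frac{16\pi^2}{3}\gamma a^3\Phi(a)=\gamma\kappa^2\Psi(a).\]
Thus $\Psi\geq m$ everywhere. But the competitor $aB$ gives $m\geq\int_0^1\Psi(a/t)dt$ for every $a$. Hence $\Psi\equiv m$, and $\chi\equiv m$.
\end{proof}

\subsection{Small scales}
A subset of $\mathcal A$ is \emph{minimal} if it is minimal among the non-empty, closed, dilation invariant subsets. If $\chi$ belongs to a minimal set, then every element of that set is a limit of $\chi(\lambda\,\cdot)$ along a sequence $\lambda\to0$, and also along a sequence $\lambda\to\infty$. Indeed, each of these two limit sets is non-empty, closed and invariant.

For $n=2$ we must measure the effect of a second, long but finite, axis. Put $\omega(v)=\chi(1/v)$ and
\[k(v)=\frac{v\,\mathbf 1_{\{v>1\}}}{\sqrt{v^2-1}}-1,\qquad
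W_\chi(\rho)=\int_0^1\!\int_0^\infty t\sqrt{1-t^2}\,k(v)\,\omega(\rho tv)\,dv\,dt.\]
In the variable $\log\rho$, the function $W_\chi$ is the convolution of a bounded function with an integrable kernel. In particular it is uniformly continuous.

\begin{lemma}\label{second}
Let $n=2$ and $\chi\in\mathcal A$.
\begin{enumerate}
\item Let $Q_j\to Q$ in $\Ke$ and $\delta_j\to0^+$. Suppose $Q\cap e_1^\perp$ is an ellipse, and let $d$ be the maximum of $x_2$ on it. Then, for some $c_Q>0$,
\[\int_{Q_j}\Big[\omega\Big(\sqrt{x_1^2+\delta_j^2x_2^2}\Big)-\omega(|x_1|)\Big]dx=c_Q\delta_j\big(W_\chi(d\delta_j)+o(1)\big).\]
\item If $\chi$ is non-constant and belongs to a minimal set, then
\[\liminf_{\rho\to0}W_\chi(\rho)<0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\rho,z>0$ and $\bar z=\sqrt{z^2+\rho^2}$,
\begin{align*}
\int_0^z\big[\omega(\sqrt{x^2+\rho^2})-\omega(x)\big]dx
&=\int_0^{\bar z}\omega(v)k(v/\rho)dv+\int_z^{\bar z}\omega(v)dv\\
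&=\rho\int_0^\infty\omega(\rho v)k(v)dv+O(\min\{\rho,\rho^2/z\}),
\end{align*}
because $k$ is integrable and $k(v)=O(v^{-2})$ at infinity. Apply this with $\rho=\delta_j|x_2|$ on each chord of $Q_j$ parallel to $e_1$. The contribution of a chord is $O(\delta_j)$, uniformly. If $(0,x_2,x_3)\in\operatorname{int}Q$, it is $2\rho\int\omega(\rho v)k(v)dv+o(\delta_j)$. If $(0,x_2,x_3)\notin Q$, the chord is empty or stays away from $e_1^\perp$, and its contribution is $o(\delta_j)$. Now use dominated convergence, and note that the chord of the ellipse at $x_2=td$ has length proportional to $\sqrt{1-t^2}$.

(2) The kernel of the convolution has a finite first moment. By the beta integral, its Fourier transform is
\[\int_0^1t^{1+i\xi}\sqrt{1-t^2}\,dt\int_0^\infty k(v)v^{i\xi}dv
=\frac{\pi}{8}\,\frac{\Gamma(1+\frac{i\xi}2)\,\Gamma(-\frac12-\frac{i\xi}2)}{\Gamma(\frac52+\frac{i\xi}2)\,\Gamma(-\frac{i\xi}2)},\]
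which vanishes only at $\xi=0$. So the kernel has an integrable primitive, and the integrals $\int_{\rho_1}^{\rho_2}W_\chi\,d\rho/\rho$ are uniformly bounded.

By minimality, $W_\chi(\rho)=\lim_jW_\chi(\rho/\lambda_j)$ for some $\lambda_j\to\infty$. If the claim fails, it follows that $W_\chi\geq0$. Being integrable and uniformly continuous in $\log\rho$, the function $W_\chi$ then tends to $0$ as $\rho\to0$. Using the same limit again, we get $W_\chi\equiv0$. By Wiener's theorem \cite[Theorem 9.3]{Rud}, the Fourier transform of $x\mapsto\omega(e^x)$ is supported in $\{0\}$. A bounded function with this property is constant, a contradiction.
\end{proof}

\begin{lemma}\label{window}
If \eqref{eq} has no even solution, then there are $\lambda_j\to0$ such that $\psi(\lambda_j\,\cdot)$ converges in $\mathcal A$ to a constant.
\end{lemma}
\begin{proof}
The set of limits of $\psi(\lambda\,\cdot)$ as $\lambda\to0$ contains a minimal set $\mathcal H$. Suppose $\mathcal H$ contains no constant. Choose $\chi\in\mathcal H$ with $m_*=\cM_\chi(1)$ as large as possible. Then $\cM_\chi\leq m_*$. By Lemma \ref{rigid} and minimality, there are $a_-<1<a_+$ with $\cM_\chi(a_\pm)<m_*$. Define the continuous function
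\[\beta(T,L)=\min_H\max_{L^\circ\cap H}|Tx|,\]
where $H$ runs over the hyperplanes through $o$. It has the same invariance as $r$, and it vanishes exactly when $T$ has rank one. For $\beta_0>0$, let $\Sigma$ be the compact set of pairs with $L\in\cN$ and
\[a_-\leq r\leq a_+,\qquad\beta\leq\beta_0,\]
for which at least one of these three inequalities is an equality.

We claim that $\beta_0$ can be chosen so that
\begin{equation}\label{wall}
I_\chi<m_*\quad\text{on }\Sigma\cap\{\det T=0\}.
\end{equation}
For $n=1$ any $\beta_0$ will do, since a singular $T$ has rank one. For $n=2$, use Lemma \ref{second} to choose $\beta_j\to0$ with $W_\chi(\beta_j)\leq-c$. Suppose \eqref{wall} fails for each $\beta_0=\beta_j$, at a pair $(T_j,L_j)$. A subsequence converges to a pair of rank one with $I_\chi=m_*$, and hence with $r\neq a_\pm$. So $\beta(T_j,L_j)=\beta_j$ for large $j$. After linear changes of coordinates we may assume
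\[|T_jx|^2=x_1^2+\delta_j^2x_2^2,\qquad\delta_j\to0^+,\qquad Q_j=L_j^\circ\to Q.\]
The body $Q^\circ$ maximizes $VF_1$. So, for each $v\perp e_1$, the even convex function $1/V(Q_t^\circ)$ is minimal at $t=\pm1$, and hence constant. Therefore every family of parallel chords of $Q\cap e_1^\perp$ has collinear midpoints. By the theorem of Bertrand and Brunn, $Q\cap e_1^\perp$ is an ellipse.

The choice $H=e_1^\perp$ gives $\beta_j\leq\delta_j(d+o(1))$. The minimizing planes converge to $e_1^\perp$, since $|x_1|\leq\beta_j$ on their intersections with $Q_j$. Hence $\beta_j=\delta_j(d+o(1))$. Lemma \ref{second} now gives, for large $j$,
\[I_\chi(T_j,L_j)<\kappa^{-2}V(L_j)F_1(h_{L_j})\leq m_*.\]
This contradiction proves \eqref{wall}.

By compactness, there is $\eta>0$ such that all $\tilde\chi$ near $\chi$ satisfy
\[I_{\tilde\chi}\leq m_*-\eta<\cM_{\tilde\chi}(1)\quad\text{on }\Sigma\cap\{|\det T|\leq\eta\}.\]
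After a dilation, this holds for $\tilde\chi=\psi$. Start the flow from a late member of the sequence \eqref{flat} with $b=1$. Initially $a_-<r<a_+$ and $\beta<\beta_0$. Since $J$ and $V$ do not decrease, we have at all times
\[I_\psi(T_{K_t},L_{K_t})\geq\frac{J(K_t)}{g_+}>m_*-\eta,\qquad\det T_{K_t}=\frac{V(L_{K_t})}{V(K_t)}\leq\eta.\]
So the flow never meets $\Sigma$, and $r(K_t)>a_-$. Lemma \ref{inradius} gives an even solution, a contradiction.
\end{proof}

\subsection{The limit problem}
We use Caffarelli's regularity theory \cite{C1,C2,C3} in the following form. If $S_L$ has a density between two positive constants, then $L$ is strictly convex with $C^1$ boundary. Thus $h_L$ is $C^1$ away from $o$ and strictly convex on lines missing $o$. Moreover, $h_L$ is smooth wherever the density is a smooth function of $x$ and $h_L$.

\begin{lemma}\label{limit}
Let $T\neq0$ be singular, and let $L\in\Ke$ satisfy
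\[dS_L=\gamma g(Tx)h_L^{-N-1}d\theta\quad\text{for some }\gamma>0.\]
Then $V(L)^2\geq\gamma g_-\kappa^2$.
\end{lemma}
\begin{proof}
We first recall a known planar fact. If a smooth $o$-symmetric convex curve satisfies $h^3\sigma_1\geq q>0$, then it encloses an area $V\geq\pi\sqrt q$. Indeed, with the parameter $dt=h\sigma_1d\theta$, its position vector satisfies $\ddot X=-X/(h^3\sigma_1)$ and $X(t+V)=-X(t)$. Wirtinger's inequality gives
\[\frac{\pi^2}{V^2}\int|X|^2dt\leq\int|\dot X|^2dt\leq\frac1q\int|X|^2dt.\]
This settles $n=1$, where $g(Tx)$ is constant almost everywhere.

Let $n=2$ and $e_3\in\ker T$. The function $u=h_L^2/2$ solves $\det D^2u=\gamma g(Tx)$ in $\R^3$ in the sense of Aleksandrov. The right-hand side is independent of $x_3$, and $u$ is smooth off the $x_3$-axis. We show that the $0$-homogeneous function $v=u_{33}$ is constant.

First, $v$ is bounded. Pogorelov's estimate says that for a smooth convex solution with $\{u\leq1\}$ compact, $(1-u)u_{33}$ is bounded on this set in terms of $\max|u_3|$; see \cite[Section 4.2]{Gut}. Its proof differentiates the equation only in the direction $e_3$, so it holds for any smooth positive right-hand side independent of $x_3$. We apply it to the solutions of the Dirichlet problem in a large ball with mollified right-hand side and boundary values. These converge uniformly to $u$, and the bound passes to the limit.

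Differentiating the equation twice gives $u^{ij}v_{ij}\geq0$ off the axis. Put $w(y)=h_L(y,1)$ for $y\in\R^2$, and let $(U^{ij})$ be the cofactor matrix of $D^2w$. On $\{x_3=1\}$ we have $\det D^2u=w^4\det D^2w$. Linearizing this identity in the direction $h_Lv$ turns our inequality into
\begin{equation}\label{sub}
\partial_i(w^2U^{ij}v_j)\geq0\quad\text{for }y\neq0.
\end{equation}
Let $p(y)=w(y)-w(0)-\langle Dw(0),y\rangle$. Near $0$ we have $\det D^2p\asymp1$. For small $s$, Green's formula and the standard bound on the area of a section give
\[\int_{\{p=s\}}\frac{U^{ij}p_ip_j}{|Dp|}=\oint_{\{p=s\}}(p_1dp_2-p_2dp_1)=2|Dp(\{p<s\})|\leq C|\{p<s\}|\leq Cs.\]
By the coarea formula, a function $\eta=\eta(p)$ has energy $\int U^{ij}\eta_i\eta_j\leq C\int\eta'(s)^2s\,ds$. Hence there are logarithmic cut-offs $\eta$, vanishing near $0$ and tending to $1$ elsewhere, whose energy tends to $0$. Fix a small $s$, and test \eqref{sub} on $\{p<s\}$ with $\eta^2(v-\max_{\{p=s\}}v)_+$. As $v$ is bounded, we obtain $v\leq\max_{\{p=s\}}v$ on $\{0<p<s\}$. So the even function $v$ attains its supremum off the axis. By the strong maximum principle it is a constant $\alpha>0$.

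Thus $u$ is a quadratic polynomial in $x_3$. The coefficient of $x_3$ is linear in $(x_1,x_2)$, by convexity as $x_3\to\pm\infty$. A shear of $x_3$ removes this term and changes neither the equation nor $V(L)$. Then $h_L^2=\bar h(x_1,x_2)^2+\alpha x_3^2$, where $\bar h$ is the support function of a planar body $\bar L$ with $\bar h^3\sigma_1\geq\gamma g_-/\alpha$. Hence
\[V(L)=\tfrac43\sqrt\alpha\,V(\bar L)\geq\tfrac43\pi\sqrt{\gamma g_-}.\qedhere\]
\end{proof}

\subsection{Proof of the remaining case}
\begin{proof}[Proof of Theorem \ref{main}, case (3-a)]
Suppose there is no even solution. By Lemma \ref{inradius}, $\inf_tr(K_t)=0$ along every flow. By Lemma \ref{window}, $\psi(\lambda_j\,\cdot)\to m$ for a constant $m$ and some $\lambda_j\to0$. We show that $\cM_\psi\equiv m$. Then $\psi$ is constant by Lemma \ref{rigid}, contrary to our assumption.

Suppose $\cM_\psi(b)>m$. By \eqref{flat} there is an initial body with $J(K_0)>g_+m$. Its flow passes through bodies with $r=\lambda_j$ for all large $j$. By continuity and \eqref{bounds}, these have $J\leq g_+m+o(1)$. This contradicts the monotonicity of $J$.

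Suppose $\cM_\psi(b)<m$, and choose $\ell$ with $g_-\cM_\psi(b)<\ell<g_-m$. Lemma \ref{link} applies with $a=\lambda_j$ and $j$ large, and gives a flow with $J(K_t)\leq\ell$. Let $\nu_t$ and $\mu_t$ be the probability measures proportional to $h\sigma_nd\theta$ and $g\psi(h)h^{-N}d\theta$, and put
\[\mathcal D(t)=\Big\|\frac{d\nu_t}{d\mu_t}-1\Big\|_{L^2(\mu_t)}.\]
Then \eqref{flow} and \eqref{mono} become
\[\partial_t\log h=\zeta\Big(\frac{d\nu_t}{d\mu_t}-1\Big),\qquad\frac{d}{dt}\log J=N\zeta\mathcal D^2.\]
In particular $\int_0^{t_*}\zeta\mathcal D^2dt<\infty$.

Let $t_j$ be the first time with $r=\lambda_j$, so that $t_j\to t_*$. Let $t_j'$ be the first later time at which $\max|\log(h(\cdot,t)/h(\cdot,t_j))|=\log2$. On $[t_j,t_j']$, the measure $\mu_t$ is uniformly comparable to the probability measure $\bar\mu_j$ proportional to $h(\cdot,t_j)^{-N}d\theta$. Hence
\[\int_{t_j}^{t_j'}\zeta\mathcal D\,dt\geq c\int_{\Sp}\Big|\log\frac{h(\cdot,t_j')}{h(\cdot,t_j)}\Big|d\bar\mu_j\geq c.\]
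For the last inequality, note that the integral does not change if one linear map is applied to both bodies. We may thus assume $K_{t_j}\in\cN$, and then the integrand is uniformly Lipschitz with maximum $\log2$. It follows that $\mathcal D\to0$ along some sequence of times in $[t_j,t_j']$. Let $K_j$ be the bodies at these times.

Put $T_j=\lambda_jT_{K_j}$, $L_j=L_{K_j}$ and $s_j(x)=h_{L_j}(x)/|T_jx|$. We have $\|T_j\|\asymp1$ and $\det T_j\leq C\lambda_j^N$. So a subsequence of $(T_j,L_j)$ converges to a pair $(T,L)$ with $T\neq0$ singular. Pull back $\nu_t$ and $\mu_t$ by $x\mapsto T_jx/|T_jx|$. Since $\mathcal D\to0$, there are $\gamma_j\asymp1$ such that
\begin{equation}\label{ps}
dS_{L_j}-\gamma_j\,g(T_jx)\,\psi(\lambda_js_j)\,h_{L_j}^{-N-1}d\theta\to0
\end{equation}
in total variation. So $S_L$ has a density between two positive constants, and $h_L$ is $C^1$. By convexity, $s_j\to s=h_L/|Tx|$ in $C^1_{\mathrm{loc}}$ off $\ker T$.

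Let $0\neq e\in\ker T$. Then $\partial_es=\partial_eh_L/|Tx|$ vanishes at most once on each line parallel to $e$ outside $\ker T$, because $h_L$ is strictly convex there. So the gradient of $s$ on $\Sp$ is non-zero almost everywhere. Near a point where it is non-zero, we can use $s_j$ as a coordinate, with uniformly convergent Jacobians. Therefore $\psi(\lambda_js_j)\to m$ weakly-$*$ in $L^\infty(\Sp)$. By \eqref{ps}, $L$ satisfies the equation of Lemma \ref{limit} for some $\gamma>0$. Consequently
\[\ell\geq\lim_{j\to\infty}J(K_j)=\frac{mV(L)}{N\kappa^2}\int_{\Sp}g(Tx)h_L^{-N}d\theta=\frac{mV(L)^2}{\gamma\kappa^2}\geq g_-m,\]
contrary to the choice of $\ell$.
\end{proof}

\begin{thebibliography}{HLYZ10}

\bibitem[BBC19]{BBC} G.~Bianchi, K.~J.~B\"or\"oczky, and A.~Colesanti, \emph{The Orlicz version of the $L_p$ Minkowski problem for $-n<p<0$}, Adv. in Appl. Math. \textbf{111} (2019), 101937.

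\bibitem[BN83]{BN} H.~Brezis and L.~Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem[BIS21]{BIS} P.~Bryan, M.~N.~Ivaki, and J.~Scheuer, \emph{Orlicz--Minkowski flows}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~41. Numbering as in arXiv:2005.00143.

\bibitem[Caf90a]{C1} L.~A.~Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem[Caf90b]{C2} L.~A.~Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 135--150.

\bibitem[Caf91]{C3} L.~A.~Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

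\bibitem[CG06]{CG} S.~Campi and P.~Gronchi, \emph{On volume product inequalities for convex sets}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2393--2402.

\bibitem[CW06]{CW} K.-S.~Chou and X.-J.~Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. \textbf{205} (2006), 33--83.

\bibitem[GLW22]{GLW} Q.~Guang, Q.-R.~Li, and X.-J.~Wang, \emph{The $L_p$-Minkowski problem with super-critical exponents}, arXiv:2203.05099.

\bibitem[Gut01]{Gut} C.~E.~Guti\'errez, \emph{The Monge--Amp\`ere equation}, Birkh\"auser, Boston, 2001.

\bibitem[HLYZ10]{HLYZ} C.~Haberl, E.~Lutwak, D.~Yang, and G.~Zhang, \emph{The even Orlicz Minkowski problem}, Adv. Math. \textbf{224} (2010), 2485--2510.

\bibitem[JL19]{JL} H.~Jian and J.~Lu, \emph{Existence of solutions to the Orlicz--Minkowski problem}, Adv. Math. \textbf{344} (2019), 262--288.

\bibitem[LL20]{LL} Y.~Liu and J.~Lu, \emph{A generalized Gauss curvature flow related to the Orlicz--Minkowski problem}, arXiv:2005.02376.

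\bibitem[Lut93]{Lut} E.~Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem[MR06]{MR} M.~Meyer and S.~Reisner, \emph{Shadow systems and volumes of polar convex bodies}, Mathematika \textbf{53} (2006), 129--148.

\bibitem[Rud91]{Rud} W.~Rudin, \emph{Functional analysis}, second ed., McGraw-Hill, New York, 1991.

\bibitem[Sch14]{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}
\end{document}
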